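\documentclass[reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\hook{\mathbin{\lrcorner}}
\newcommand\R{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\vol{\mathrm{vol}}

\begin{document}

\title[Singular Lagrangians and Covariant Hamiltonians]
{Singular Lagrangians, Covariant Hamiltonians, and Vector Fields on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marsden and Shkoller attached a covariant Hamiltonian system to each regular
first-order Lagrangian, proved it equivalent to the Euler--Lagrange equations,
and related its multisymplectic form to the $2$-forms of Bridges. We remove the
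regularity hypothesis. Over a base of dimension $m\ge2$, every Lagrangian, of
any order and on any fiber bundle, becomes hyperregular and of first order once
auxiliary fields and a null Lagrangian are added. Its extremals then correspond
bijectively to the solutions of an unconstrained canonical Hamiltonian system.
For first-order Lagrangians in $N$ real fields over a parallelizable base, we
determine the least number of auxiliary fields that always suffices. It is one
if the sphere $S^{m-1}$ carries $N$ independent vector fields, three if $m=2$
and $N\ge5$ is odd, and two in all other cases. We apply the results to Noether
theory, to Bridges' equations, and to Whitham's modulation equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In mechanics the Legendre transformation trades velocities for momenta, and when
it is invertible it converts the Euler--Lagrange equations into those of
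Hamilton. Its covariant counterpart, due to De Donder and Weyl, assigns a
momentum to every partial derivative of a field, so that no direction in
spacetime is preferred. This transformation often fails to be invertible. It
fails for the Maxwell and Dirac fields, and for the usual first-order
Lagrangians of the Korteweg--de Vries and nonlinear Schr\"odinger equations.

Marsden and Shkoller [1999] developed the covariant Hamiltonian formalism in
order to give an intrinsic meaning to the wave theory of Bridges [1997]. Their
Theorem 3.1 identifies the extremals of a first-order Lagrangian with the
Hamiltonian sections of a canonical multisymplectic form. On this basis they
recover Bridges' $2$-forms and prove a Hamiltonian Noether theorem. Throughout,
they assume that the Legendre transformation is a diffeomorphism onto its image.

Singular Lagrangians have been approached in several ways. One may work on a
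constraint submanifold, if the Lagrangian is almost regular
(Echeverr\'ia-Enr\'iquez et al [1999]). One may keep both velocities and momenta
as unknowns, which gives implicit equations for any Lagrangian but no invertible
Legendre transformation (Echeverr\'ia-Enr\'iquez et al [2004], Vankerschaver et
al [2012]). Or one may try to \emph{regularize}. Dedecker [1977] saw that
changing the Cartan form can remove degeneracy; see also H\'elein and Kouneiher
[2004]. The closest work to ours is that of Krupkov\'a and Smetanov\'a [2001],
who use this idea and its version with null Lagrangians. They treat Lagrangians
that are affine or quadratic in the velocities, locally in general and globally
for the Dirac and Maxwell fields. Netz-Marzola et al [2026] classify the minimal
covariant null terms that regularize the Dirac Lagrangian. Finally, de Le\'on et
al [2026] regularize a class of singular mechanical systems by coisotropic
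embedding in a larger system, and leave field theory to future work.

We give a global regularization with no hypothesis on the Lagrangian, and we find
its exact cost. The only operations allowed are adding a null Lagrangian and
adding auxiliary fields, that is, fields which their own equations determine
algebraically. Neither operation changes the space of solutions. Our first result
is that they make every Lagrangian hyperregular as soon as there are $m\ge2$
independent variables. One would like to do without auxiliary fields, but we show
that this is impossible for every $m$ and every number $N$ of fields. Our main
result says how many are needed for first-order Lagrangians in $N$ real fields:
\emph{one} if $S^{m-1}$ has $N$ pointwise independent vector fields,
\emph{three} if $m=2$ and $N\ge5$ is odd, and \emph{two} otherwise. In
four-dimensional spacetime, for instance, one auxiliary field is enough for
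$N\le3$, and two are enough however large $N$ may be.

Section \ref{sec2} fixes the formalism and defines auxiliary fields. Section
\ref{sec3} proves the equivalence theorem for arbitrary Lagrangians and bundles,
and Section \ref{sec4} finds the optimal number of auxiliary fields. Section
\ref{sec5} treats symmetries. In Section \ref{sec6} we return to Bridges'
equations and to the modulation of waves.

\section{Multisymplectic Geometry and Auxiliary Fields}
\label{sec2}

All objects are smooth. Let $Y\to X$ be a fiber bundle over an oriented manifold
of dimension $m=n+1$, with fibers of dimension $N\ge1$ and vertical bundle $VY$.
We use coordinates $(x^\mu,y^A,v^A_\mu)$ on $J^1(Y)$ and put
$d^nx_\mu=\partial_\mu\hook d^mx$. A {\bf Lagrangian} of order $r\ge1$ is a bundle
map $\cL=L\,d^mx$ from $J^r(Y)$ to $\Lambda^m(X)$. Its {\bf extremals} are the
sections at which the action is stationary under compactly supported variations.
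It is {\bf null} if its Euler--Lagrange expressions vanish identically, as they
do for a divergence.

For $r=1$, the Legendre transformation $\mathbb F\cL$ maps $J^1(Y)$ to its affine
dual $J^1(Y)^\star$ by
\[
p_A^\mu=\partial L/\partial v^A_\mu,\qquad p=L-p_A^\mu v^A_\mu .
\]

\begin{defn}
A first-order Lagrangian is {\bf nondegenerate} if its Hessian $L_{vv}$ is
everywhere invertible. It is {\bf hyperregular} if $v\mapsto L_v$ is a
diffeomorphism of each fiber of $J^1(Y)\to Y$ onto $\R^{Nm}$. $\Diamond$
\end{defn}

Hyperregularity implies regularity in the sense of Marsden and Shkoller. That in
turn implies nondegeneracy, because $dp=-v^A_\mu\,dp_A^\mu$ along the fibers. We
shall construct hyperregular Lagrangians and rule out nondegenerate ones, so our
results hold for all three notions.

If $\cL$ is hyperregular, the image $P_\cL$ of $\mathbb F\cL$ is a graph
$p=-H(x,y,p_A^\mu)$, and the momenta $p_A^\mu$ are unconstrained. The canonical
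forms of $J^1(Y)^\star$ restrict on $P_\cL$ to
\begin{equation}
\label{omega}
\begin{aligned}
\Theta_\cH&=p_A^\mu\,dy^A\wedge d^nx_\mu-H\,d^mx,\\
\Omega_\cH=-d\Theta_\cH&=dy^A\wedge dp_A^\mu\wedge d^nx_\mu+dH\wedge d^mx.
\end{aligned}
\end{equation}
A connection on $Y$ turns $H$ into a globally defined density $\cH$, but these
forms do not depend on it. We call a section $Z$ of $P_\cL\to X$
{\bf Hamiltonian} if $Z^*(U\hook\Omega_\cH)=0$ for every vector field $U$. We do
not assume in advance that $Z$ is holonomic. The following is classical.

\begin{lemma}
\label{classical}
If $\cL$ is hyperregular, then $\phi\mapsto\mathbb F\cL\circ j^1(\phi)$ is a
bijection from extremals to Hamiltonian sections.
\end{lemma}

\begin{proof}
Vectors tangent to $Z$ impose no condition, and vertical ones give
\begin{equation}
\label{hdw}
\partial_\mu y^A=\partial H/\partial p_A^\mu,\qquad
\partial_\mu p_A^\mu=-\partial H/\partial y^A .
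\end{equation}
The map $p_A^\mu\mapsto\partial H/\partial p_A^\mu$ is inverse to $v\mapsto L_v$,
so the first equation says that $Z=\mathbb F\cL\circ j^1(\phi)$. Since
$H_y=-L_y$, the second is then the Euler--Lagrange equation.
\end{proof}

Auxiliary fields are a standard device; see Henneaux [1990]. We use them in the
following strict form.

\begin{defn}
\label{ext}
Let $\cL$ have order $r$, and let $E\to Y$ be a vector bundle of rank $k\ge0$ with
fiber coordinates $w$. A Lagrangian $\hat\cL$ on $E\to X$ is an {\bf extension
of rank $k$} of $\cL$ if $\hat\cL=\cF+\cN$, where $\cN$ is null and
$\cF=F\,d^mx$ is defined on $J^r(Y)\times_YE$, and if for each $r$-jet
\begin{itemize}
\item[{\bf (a)}] the map $w\mapsto F_w$ is a diffeomorphism of $\R^k$;
\item[{\bf (b)}] $F=L$ at the unique point $w=W$ where $F_w=0$.
\end{itemize}
The components of $w$ are the {\bf auxiliary fields}. $\Diamond$
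\end{defn}

An extension of rank zero is just $\cL$ plus a null Lagrangian.

\begin{lemma}
\label{bij}
The map $\phi\mapsto(\phi,W(j^r(\phi)))$ is a bijection from the extremals of
$\cL$ to those of $\hat\cL$.
\end{lemma}

\begin{proof}
We may discard $\cN$. The equation for $w$ is then $F_w=0$, that is, $w=W$. Where
it holds, the chain rule shows that $\int\cF$ and $\int\cL$ have the same first
variation.
\end{proof}

\section{The Covariant Hamiltonian of a Singular Lagrangian}
\label{sec3}

\begin{thm}
\label{general}
Let $m\ge2$, and let $\cL$ be any Lagrangian of order $r$ on any fiber bundle
$Y\to X$. Then $r$ successive extensions produce a hyperregular first-order
Lagrangian $\hat\cL$. There is a differential operator $\sigma$, lifting sections
of $Y$ to sections of $P_{\hat\cL}$, such that the following are equivalent for
a section $Z$ of $P_{\hat\cL}$ lying over a section $\phi$ of $Y$:
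\begin{itemize}
\item[{\bf (i)}] $\phi$ is an extremal of $\cL$ and $Z=\sigma(\phi)$;
\item[{\bf (ii)}] $Z$ is Hamiltonian.
\end{itemize}
\end{thm}

The theorem is false for $m=1$. Every curve is an extremal of $L=0$, whereas a
solution of Hamilton's ordinary differential equations is determined by its value
at one time.

The proof needs a definition and two lemmas. We regard $TX$ as a bundle over $Y$
by pull-back.

\begin{defn}
A {\bf background} consists of a connection $\mathfrak A:TY\to VY$, together with
a linear connection and a nondegenerate fiber metric, of any signature, on each
of $TX\to Y$ and $VY\to Y$. We write $\vol$ for the volume form of the metric on
$TX$. $\Diamond$
\end{defn}

Backgrounds always exist. The first lemma is the familiar reduction of order by
Lagrange multipliers.

\begin{lemma}
\label{order}
A Lagrangian of order $r\ge2$ has an extension of order $r-1$.
\end{lemma}

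\begin{proof}
Choose a background. Put $\nabla^1\phi=\mathfrak A\circ T\phi$, and let
$\nabla^j\phi$ be the symmetrized covariant derivative of $\nabla^{j-1}\phi$. It
takes values in $U_j=S^j(T^*X)\otimes VY$, and in coordinates it is
$\partial^j\phi$ plus terms of lower order. Hence
$\cL=\ell(j^{r-1}(\phi),\nabla^r\phi)\,\vol$ for some function $\ell$. For
$(u,\lambda)\in U_r\oplus U_r^*$ set
\[
\cF=\big[\ell(j^{r-1}(\phi),u)+\langle\lambda,\nabla^r\phi-u\rangle\big]\vol .
\]
The fiber derivative $(\ell_u-\lambda,\nabla^r\phi-u)$ is a diffeomorphism in
$(u,\lambda)$, and $\cF=\cL$ at its zero. Now subtract the null Lagrangian
$d\big(\langle dx^\mu\hook\lambda,\nabla^{r-1}\phi\rangle\,\partial_\mu\hook\vol\big)$.
This cancels the derivatives of order $r$ and introduces only first derivatives
of $\lambda$.
\end{proof}

The null Lagrangian in the next lemma is modelled on the Gasiorowicz term
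$\partial_\mu\bar\psi\,\sigma^{\mu\nu}\partial_\nu\psi$ for the Dirac field (see
Netz-Marzola et al [2026]). We use it with differential forms in place of
spinors, a setting brought into multisymplectic theory by Bridges [2006].

\begin{lemma}
\label{universal}
Let $m\ge2$. A background determines a vector bundle $E\to Y$ with a nondegenerate
metric, and a null Lagrangian $\cN$ on $E$, such that for every first-order $\cL$
\[
\hat\cL=\cL+\tfrac12\langle w,w\rangle\vol+\cN
\]
is a hyperregular first-order extension of $\cL$.
\end{lemma}

\begin{proof}
Let $S=\Lambda(T^*X)\otimes VY=VY\oplus S'$, where $S'$ is the part of positive
degree. Let $g$ be the metric on $TX$. The operators
$\gamma^\mu=dx^\mu\wedge{}+g^{\mu\nu}\partial_\nu\hook{}$ on $S$ satisfy
$\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2g^{\mu\nu}$, so
$\gamma^{\mu\nu}=\gamma^\mu\gamma^\nu-g^{\mu\nu}$ is skew in $\mu,\nu$.

The map $(\theta_\nu)\mapsto(\gamma^{\mu\nu}\theta_\nu)$ from $T^*X\otimes S$ to
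$TX\otimes S$ is invertible. Indeed, if
$\gamma^\mu\gamma^\nu\theta_\nu=g^{\mu\nu}\theta_\nu$, then contraction with
$\gamma_\mu$ gives $(m-1)\gamma^\nu\theta_\nu=0$, and hence $\theta=0$.

Take $E=S'\oplus S$, with points $w=(a,b)$. For a section $(\phi,a,b)$ put
\[
\theta_\nu=\big(\mathfrak A(\partial_\nu\phi),\nabla_\nu a\big)\in S,\qquad
\cN=d\big(\langle b,\gamma^{\mu\nu}\theta_\nu\rangle\,\partial_\mu\hook\vol\big).
\]
Then $\hat\cL$ is an extension of $\cL$ with $W=0$. In coordinates $z=(y,a)$ we
have $\theta_\nu=T(x,z)\partial_\nu z+c_\nu(x,z)$ with $T$ invertible. Second
derivatives cancel from $\cN$ because $\gamma^{\mu\nu}$ is skew. Writing
$\vol=\varrho\,d^mx$, we get
\[
\hat L=\varrho\,\langle\partial_\mu b,\gamma^{\mu\nu}\theta_\nu\rangle
+R(x,z,b,\partial z).
\]
The momenta conjugate to $b$ are an invertible affine function of $\partial z$
alone. For fixed $\partial z$, the momenta conjugate to $z$ are an affine function
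of $\partial b$, whose linear part is the transpose of the previous one. So the
velocities can be recovered smoothly and uniquely from arbitrary momenta.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Lemma \ref{order} $r-1$ times, and then Lemma \ref{universal}. Let $\sigma$
be the composite of the maps in Lemmas \ref{bij} and \ref{classical}.
\end{proof}

\section{The Number of Auxiliary Fields}
\label{sec4}

Lemma \ref{universal} uses $N(2^{m+1}-1)$ auxiliary fields. We now find how many
are really needed. In this section $X$ has a global frame $e_\mu$, and
$Y=X\times\R^N$. Velocities are the derivatives $v^A_\mu=e_\mu y^A$, with the
Euclidean norm, and we identify Lagrangians with functions by means of the volume
form of the frame.

Write $m=2^{4i+j}l$ with $l$ odd and $0\le j\le3$. The {\bf Hurwitz--Radon number}
is $\rho(m)=8i+2^j$. We use two classical facts; see Adams [1962] and Adams et al
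[1965].
\begin{itemize}
\item[{\bf (HR)}] If $M\le\rho(m)$, there are real $m\times m$ matrices
$J_1,\dots,J_M$ with $J_a^TJ_b+J_b^TJ_a=2\delta_{ab}I$.
\item[{\bf (Ad)}] If a bilinear map $\R^M\times\R^m\to\R^m$ is nonzero on every
pair of nonzero vectors, then $M\le\rho(m)$.
\end{itemize}
By Adams' theorem, $\rho(m)-1$ is also the largest number of pointwise independent
vector fields on $S^{m-1}$.

\begin{thm}
\label{main}
For $m\ge2$ and $N\ge1$ let
\[
\kappa(m,N)=\begin{cases}
1&\text{if } N<\rho(m),\\
3&\text{if } m=2 \text{ and } N\ge5 \text{ is odd},\\
2&\text{otherwise.}
\end{cases}
\]
\begin{itemize}
\item[{\bf (i)}] Every first-order Lagrangian on $Y$ has a hyperregular
first-order extension of rank $\kappa(m,N)$.
\item[{\bf (ii)}] The Lagrangian $L=y^1\exp|v|^2$ has no nondegenerate
first-order extension of smaller rank.
\end{itemize}
\end{thm}

The idea of (i) is to let an auxiliary field measure the size of $v$. A null
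Lagrangian whose coefficients grow with that field can then control the Hessian.
Part (ii) rests on the fact that the signature of a nondegenerate Hessian is
constant.

\subsection{Null forms}
For $M$ real fields $z^a$, the velocities $\zeta^a_\mu=e_\mu z^a$ form an
$M\times m$ matrix. A {\bf null form} is a quadratic form
$P(\zeta)=P_{ab}^{\mu\nu}\zeta^a_\mu\zeta^b_\nu$ whose coefficients are skew in
$a,b$ and in $\mu,\nu$. It vanishes on matrices of rank one. If
$2\le M\le\rho(m)$, then (HR) provides the null form
\begin{equation}
\label{hr}
P(\zeta)=|\zeta|^2-|D\zeta|^2,\qquad D\zeta=\sum_aJ_a\zeta^a\in\R^m .
\end{equation}
Since $DD^T=MI$, its eigenvalues are $1$ and $1-M$, so it is nondegenerate.

\begin{lemma}
\label{forms}
A nondegenerate null form exists if $M$ and $m$ are both even, or both at least
$3$.
\end{lemma}

\begin{proof}
Call $(M,m)$ good if such a form exists. By transposition $(m,M)$ is then good.
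By direct sums, $(M+M',m)$ is good if $(M,m)$ and $(M',m)$ are. For $m\ge2$ the
form $(\operatorname{tr}\zeta)^2-\operatorname{tr}(\zeta^2)$ has eigenvalues
$m-1$ and $\pm1$, so $(m,m)$ is good. The pair $(2,2)$ now settles the even case.

Every integer from $3$ on is a sum of $3$'s, $4$'s and $5$'s, so it remains to
treat $(3,4)$, $(5,4)$ and $(3,5)$. The first is good by \eqref{hr}, and the
second follows from $(3,4)$ and $(2,4)$. For the third, let $A_c$ and $B_c$ be the
skew matrices of the standard basis of $\mathfrak{so}(3)$ in the irreducible
representations on $\R^3$ and $\R^5$. The symmetric matrix
$\sum_cA_c\otimes B_c$ defines a null form. The tensor product has components of
spin $j=1,2,3$, and comparison of Casimir operators gives the eigenvalues
$\frac12(2+6-j(j+1))=3,1,-2$.
\end{proof}

\begin{lemma}
\label{major}
Let $\mathcal B$ be a manifold and $c$ a locally bounded function on
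$\mathcal B\times\R^d$. There is a smooth function $h(b,t)$ on
$\mathcal B\times\R$ with $h_t\ge1$ and $h(b,|z|^2)\ge c(b,z)$.
\end{lemma}

\begin{proof}
Over a relatively compact subset of $\mathcal B$, a sufficiently rapidly
increasing function of $t$ alone will do. Both inequalities survive patching by a
partition of unity on $\mathcal B$.
\end{proof}

\begin{lemma}
\label{large}
Let $P$ be a null form, and let $c\ge1$ be locally bounded on $X\times\R^M$. There
is a null Lagrangian of the form
\[
\cN=P(T\zeta)+\text{terms affine in }\zeta,
\]
where $T(x,z)$ is a symmetric $M\times M$ matrix with $T\ge c(x,z)I$.
\end{lemma}

\begin{proof}
Take $h$ from Lemma \ref{major} and set $\Phi(x,z)=h(x,|z|^2)z$. Then
$T=\Phi_z=hI+2h_tzz^T\ge cI$. Along a section we have
\[
\operatorname{div}\big(P_{ab}^{\mu\nu}\Phi^a(e_\nu\Phi^b)e_\mu\big)
=P_{ab}^{\mu\nu}\Big((e_\mu\Phi^a)(e_\nu\Phi^b)
+\tfrac12\Phi^a[e_\mu,e_\nu]\Phi^b+\Phi^a(e_\nu\Phi^b)\operatorname{div}e_\mu\Big).
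\]
Here $e_\mu\Phi$ is $T\zeta_\mu$ plus a function of $(x,z)$, so this divergence
has the required form.
\end{proof}

\subsection{Constructions}
From now on $z=(y,w)$ and $\zeta=(v,\eta)$, where $\eta$ denotes the velocities of
the auxiliary fields. We usually suppress $x$ and $y$.

\begin{proof}[Proof of Theorem \ref{main} (i)]
\emph{One field, when $N<\rho(m)$.} By Lemma \ref{major}, choose $h(x,y,t)$ with
$h_t\ge1$ and $2h(|v|^2)\ge\|L_{vv}\|$. Let $g$ be a primitive of $h$ in $t$, let
$g^*$ be its Legendre transform in $t$, and put
\[
F=L+g(|v|^2)-w|v|^2+g^*(w).
\]
Then $F_w=h^{-1}(w)-|v|^2$ is a diffeomorphism in $w$, and $F=L$ at its zero. The
Hessian of $g(|v|^2)$ is at least $2h$, so $F_{vv}\ge-2|w|$.

Let $\hat L=F+\cN$, where $\cN$ comes from Lemma \ref{large} with the form
\eqref{hr}, $M=N+1$ and $c=1+|w|$. If $v=0$, then $T\zeta$ has rank at most one.
Therefore
\[
P(T\zeta)=P_0(v)+\eta\cdot Bv
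\]
for a quadratic form $P_0$ and a linear map $B$. Since $P$ is nondegenerate, $B$
maps onto $\R^m$. The map $\eta\mapsto DT(0,\eta)$ is a nontrivial linear
combination of the $J_a$, and so is invertible. Given $v\in\ker B$, we may thus
choose $\eta$ with $DT\zeta=0$, and we find
\[
P_0(v)=|T\zeta|^2\ge(1+|w|)^2|v|^2 .
\]
Hence $G=F+P_0$ has Hessian at least $2$ in the directions of $\ker B$.

Up to a translation, the momenta are $(p,q)=(G_v+B^T\eta,\,Bv)$. Prescribing $q$
confines $v$ to a coset of $\ker B$. The equation for $p$ can be solved for $\eta$
exactly when $v$ is a critical point of $G-p\cdot v$ on that coset, and $\eta$ is
then unique. By strong convexity there is exactly one such $v$. So the momentum
map is bijective. The same argument, applied to the quadratic Taylor polynomials
of $G$, shows that its derivative is invertible.

\smallskip
\emph{Two fields, when $m\ge3$, or $m=2$ and $N$ is even.} Choose
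$\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. For $w=(s,q)$ put
\begin{equation}
\label{two}
F=\chi(|v|^2-s)\,L+q\,(|v|^2-s).
\end{equation}
The map $(s,q)\mapsto(F_s,F_q)=(-\chi'(|v|^2-s)L-q,\ |v|^2-s)$ is a diffeomorphism,
and $F=L$ at its zero. The first term of \eqref{two} has compact support in $v$,
locally uniformly in $s$. Hence $C(x,z)=\sup_v\|F_{vv}\|$ is locally bounded.

Lemma \ref{forms} gives a nondegenerate null form $P$ for $M=N+2$. Scale it so
that the eigenvalues of its Hessian have modulus at least $2$. Let
$\hat L=F+\cN$, with $\cN$ from Lemma \ref{large} for $c=1+C$. The Hessian $A$ of
$\cN$ is independent of $\zeta$, and $\|A^{-1}\|\le1/(2c^2)$. Up to a translation
the momentum map is $A(\zeta+A^{-1}(F_v,0))$. The map $\zeta\mapsto A^{-1}(F_v,0)$
has derivative of norm at most $\frac12$, so the momentum map is a diffeomorphism.

\smallskip
\emph{Three fields, when $m=2$ and $N$ is odd.} Add $\frac12(w^3)^2$ to
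\eqref{two}, where $w^3$ is a third auxiliary field. Since $M=N+3$ is even, the
preceding argument applies.

\smallskip
\emph{Two fields, when $m=2$ and $N=3$.} Write $u=v^1\in\R^2$ and $v'=(v^2,v^3)$.
Choose $h(x,y,v',t)$ with $h_t\ge1$ and $2h(|u|^2)\ge1+\|L_{uu}\|$, and let $g$ be
a primitive of $h$ in $t$. Then $\Psi=g(|u|^2)$ and $L+\Psi$ both have Hessian at
least $1$ in $u$. Let $\Psi^*$ be the Legendre transform of $\Psi$ in $u$. For
$w\in\R^2$ put
\[
F=L+\Psi-w\cdot u+\Psi^*(w),\qquad
\hat\cL=\cF+dw^1\wedge dy^2+dw^2\wedge dy^3 .
\]
As in the first case, this is an extension of $L$. The momenta of $w$ determine
$v'$. The momenta of $y^1$ then determine $u$, because $F_{uu}\ge1$. Finally the
momenta of $y^2$ and $y^3$ determine $\eta$. Each of these steps is a
diffeomorphism.
\end{proof}

If $X=\R^m$ with its standard frame and $L$ is independent of $x$, all these
choices can be made independent of $x$.

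\subsection{Obstructions}
The exceptional value $3$ requires a connectedness lemma. Eigenvalues are counted
with multiplicity.

\begin{lemma}
\label{conn}
Let $u$ be a smooth function on $\R^d$. Suppose that its Hessian has an eigenvalue
less than $-2$ at every point, and three such eigenvalues at every point outside a
ball $|v|\le R$. Then $\{u<0\}$ is nonempty and connected.
\end{lemma}

\begin{proof}
The function $u+|v|^2$ has no minimum, so $u$ takes negative values. Since $u$ has
no local minimum, every component of $\{u<0\}$ is unbounded.

Put $f=u+\psi(|v|^2)$, where $\psi\ge0$ is nonincreasing, vanishes for large
arguments, and is affine on $[0,R^2]$ with a large negative slope. The Hessian of
$\psi(|v|^2)$ is nonpositive on $v^\perp$, and is as negative as we please on the
ball. So the Hessian of $f$ has two eigenvalues less than $-2$ everywhere. The set
$\{f<0\}$ lies in $\{u<0\}$ and meets each of its components. It therefore
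suffices to show that $\{f<0\}$ is connected.

Choose a smooth concave function $\vartheta$ with $0\le\vartheta'\le1$ which
vanishes on $[0,\infty)$ and tends to $-\infty$ at $-\infty$. For $s\ge0$ set
\[
f_s=f+\vartheta(|v|^2-s),\qquad O_s=\{f_s<0\}.
\]
Then $f_0=f$, and the sets $O_s$ increase and exhaust $\R^d$. The Hessian of $f_s$
exceeds that of $f$ by at most $2$, so it has two negative eigenvalues everywhere.

We claim that each zero of $f_s$ lies in $\overline{O_s}$ and has a neighborhood
whose intersection with $O_s$ is connected. This is clear at a regular point. At a
critical point choose centered affine coordinates $(a,b)\in\R^2\times\R^{d-2}$ in
which the Hessian in $a$ is negative definite. Choose $\epsilon$ and then
$\delta$ so small that $f_s$ is concave in $a$ on
$\{|a|\le\epsilon,\ |b|\le\delta\}$ and negative on the connected set
$\Sigma=\{|a|=\epsilon,\ |b|\le\delta\}$. From any point of this neighborhood,
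concavity gives a segment to $\Sigma$ on which $f_s$ does not increase. Also
$f_s(a,0)<0$ for small $a\ne0$. This proves the claim.

Suppose that two points of $O_0$ lie in different components. Let $s$ be the
supremum of those $t$ for which they lie in different components of $O_t$. It is
finite. Since paths are compact, the points lie in different components of $O_s$.
So $O_s$ is a disjoint union of open sets $V$ and $V'$, containing one point each.
By the claim, $\overline V$ and $\overline{V'}$ are disjoint and their union is
$\{f_s\le0\}$. Enclose them in disjoint open sets. As $t$ decreases to $s$, the
functions $f_t$ converge uniformly to $f_s$ and agree with it outside a fixed
compact set. So for $t$ slightly larger than $s$, the two open sets cover $O_t$.
This contradicts the choice of $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Write $\Lambda=\exp|v|^2$, so that $\Lambda_{vv}\ge2\Lambda\ge2$. Let
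$\hat L=F+\cN$ be a nondegenerate first-order extension of rank $k$ of
$y^1\Lambda$. We work over one point of $X$, trivialize $E$ near that fiber, and
set $y^A=0$ for $A>1$. Let $Q$ and $\cN''$ be the Hessians of $\hat L$ and $\cN$ in
$\zeta$, regarded as quadratic forms. Then $Q=F_{vv}+\cN''$.

The second-order terms in the Euler--Lagrange expressions of $\cN$ vanish. This
says that $\cN''$ vanishes on matrices of rank one (compare Ball et al [1981]).
Hence $\cN$ is affine in each entry of $\zeta$. It is therefore a polynomial in
$\zeta$, with coefficients smooth in $(y,w)$.

The numbers $n_\pm$ of positive and negative eigenvalues of $Q$ are constant, and
so is the signature of $F_{ww}$. Note that if $Q\ge0$ on a subspace of dimension
$j$, then $n_+\ge j$, and similarly for $n_-$. Differentiating $F_w(v,W)=0$ and
$F(v,W)=y^1\Lambda$ gives
\begin{equation}
\label{shell}
F_{vv}=y^1\Lambda_{vv}+W_v^TF_{ww}W_v\qquad\text{at } w=W .
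\end{equation}
Changing the signs of both $\hat L$ and $y^1$ gives another extension of $L$. This
reverses the sign of $F_{ww}$ and exchanges $n_+$ with $n_-$.

We first show that
\begin{equation}
\label{index}
n_-\le km\quad\text{if $F_{ww}$ is positive definite.}
\end{equation}
In this case $F\ge L$. For $y^1=1$, $\eta=0$ and fixed $w$, the function $\hat L$
is at least $\Lambda$ plus a polynomial in $v$, so it attains a minimum. There
$Q\ge0$ on the subspace $\eta=0$, which has codimension $km$.

\smallskip
\emph{Rank $0$ is impossible.} Here \eqref{index} applies with both signs and gives
$n_+=n_-=0$.

\smallskip
\emph{Rank $1$ forces $N<\rho(m)$.} Suppose first that $N=1$. The $\eta\eta$ block
of $Q$ is zero, and its $v\eta$ block is a skew $m\times m$ matrix. Nondegeneracy
makes $m$ even, so $\rho(m)\ge2$.

Now let $N\ge2$. We may assume $F_{ww}>0$, so that $n_-\le m$. Put $y^1=-1$,
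$\eta=0$ and $w=W(v)$. The kernel of $W_v$ has dimension at least $Nm-1>m$, so it
contains a unit vector on which $Q\ge0$. By \eqref{shell}, this implies
$\|\cN''\|\ge2\exp|v|^2$. For bounded $w$, however, $\|\cN''\|$ grows at most
polynomially in $v$. Hence $|W(v)|\to\infty$ as $|v|\to\infty$.

The complement of a ball in $\R^{Nm}$ is connected, so $W$ tends either to
$+\infty$ or to $-\infty$. Thus $W$ has a critical point. There
$Q=-\Lambda_{vv}+\cN''$ by \eqref{shell}, so $Q\le0$ on all matrices of rank one.
Since $n_-\le m$, the form $Q$ is positive definite on some subspace $K$ of
codimension $m$, and $K$ contains no matrix of rank one. The bilinear map
\[
\R^{N+1}\times\R^m\longrightarrow(\R^{N+1}\otimes\R^m)/K\cong\R^m
\]
is then nonzero on all pairs of nonzero vectors, and (Ad) gives $N+1\le\rho(m)$.
(This correspondence between bilinear maps and subspaces without rank-one
matrices is well known; see Bhattacharya et al [1994].)

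\smallskip
\emph{Rank $2$ is impossible if $m=2$ and $N\ge5$ is odd.} Now $\cN$ is affine in
each of the two columns $\zeta_1,\zeta_2$ of $\zeta$. So $\cN''$ is independent of
$\zeta$ and equals $\beta(\zeta_1,\zeta_2)$, for a skew form $\beta$ on $\R^{N+2}$
depending on $(y,w)$. As $N+2$ is odd, $\beta$ has a kernel vector $e\ne0$. Thus
$\cN''$ vanishes on the subspace
\[
\mathcal I=\{\zeta:\zeta_2\in\R e\},\qquad\dim\mathcal I=N+3 .
\]
The whole space has dimension $2N+4$.

Take $y^1=0$ and $w=W$. By \eqref{shell}, $Q$ vanishes on a subspace of
$\mathcal I$ of codimension at most two, so $n_\pm\ge N+1>4$. By \eqref{index},
$F_{ww}$ must be indefinite. The last term of \eqref{shell} is then a difference
of two squares. So $Q\le0$ on a hyperplane of $\mathcal I$, and
\begin{equation}
\label{balanced}
n_-\ge N+2 .
\end{equation}

Now take $y^1=1$, and put $u(v,w)=F(v,w)-\Lambda(v)$ and
$O=\{(v,w):u(v,w)<0\}$. We shall show that $O$ is both connected and disconnected.

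Fix $w$. If $F_{vv}\ge0$ at some point, then $Q\ge0$ on $\mathcal I$, so
$n_+\ge N+3$, contrary to \eqref{balanced}. Hence $u_{vv}=F_{vv}-\Lambda_{vv}$ has
an eigenvalue less than $-2$ everywhere. Next, the subspace $\eta=0$ has
codimension $4$. By \eqref{balanced}, the restriction
$u_{vv}+\Lambda_{vv}+\cN''$ of $Q$ to it has at least $N-2\ge3$ negative
eigenvalues. For large $|v|$ we have $\Lambda_{vv}+\cN''\ge2$ on this subspace, so
$u_{vv}$ has three eigenvalues less than $-2$. By Lemma \ref{conn}, the open map
$O\to\R^2$, $(v,w)\mapsto w$, is surjective with connected fibers. Thus $O$ is
connected.

Fix $v$ instead. The function $u(v,\cdot)$ on $\R^2$ has a single critical point
$W(v)$, which is a nondegenerate saddle at level $0$. Its gradient is a proper
map by Definition \ref{ext}(a), so it satisfies the Palais--Smale condition. By
Morse theory (Palais [1963]), for each small $\epsilon>0$ the plane is obtained
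from $\{u(v,\cdot)\le-\epsilon\}$, up to homotopy, by attaching a $1$-cell along
the descending direction. The plane is contractible, so $\{u(v,\cdot)<0\}$ has
exactly two components $O_\pm(v)$. They contain $W(v)\pm t\nu(v)$ for small
$t>0$, where $\nu(v)$ is a unit eigenvector for the negative eigenvalue of
$F_{ww}(v,W(v))$.

Since $\R^{2N}$ is simply connected, we can choose $\nu$ continuously, and the
range of $t$ is locally uniform in $v$. A path in $O_\pm(v)$ stays in
$\{u(v',\cdot)<0\}$ for all $v'$ near $v$. Therefore the two sets
$\bigcup_v\{v\}\times O_\pm(v)$ are open. They are nonempty and partition $O$,
which is the desired contradiction.
\end{proof}

The lower bounds refer to Definition \ref{ext}, in which $F$ contains no
derivatives of $w$. We do not address Lepage forms whose higher contact terms
depend on the velocities, and we have not determined the optimal rank for
nontrivial bundles or for Lagrangians of higher order.

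\section{Covariant Noether Theory}
\label{sec5}

The Hamiltonian Noether theorem of Marsden and Shkoller [1999, Theorem 5.2] assumes
a regular Lagrangian. Lemma \ref{universal} extends it to singular ones, for
groups that preserve a background. Every proper action of a Lie group on $Y$ does
so, by averaging (see Palais [1961]). So does the action of the Poincar\'e group
on tensor fields over Minkowski space.

\begin{thm}
\label{noether}
Let $m\ge2$. Suppose that a Lie group $\mathcal G$ acts on $Y$ by bundle
automorphisms preserving the orientation of $X$, a background, and a first-order
Lagrangian $\cL$. Let $\hat\cL$ be the extension of Lemma \ref{universal}. Then the
action lifts to $P_{\hat\cL}$ and preserves $\Theta_\cH$. For each generator $\xi$,
the form $J(\xi)=\xi\hook\Theta_\cH$ satisfies $dJ(\xi)=\xi\hook\Omega_\cH$. If $Z$
is a Hamiltonian section over $\phi$, then $Z^*J(\xi)$ is closed and equals the
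Noether current of $\cL$:
\begin{equation}
\label{current}
Z^*J(\xi)=\Big[\frac{\partial L}{\partial v^A_\mu}
\big(\xi^A-\xi^\nu\partial_\nu\phi^A\big)+L\,\xi^\mu\Big]d^nx_\mu .
\end{equation}
\end{thm}

\begin{proof}
The bundle $E$, its metric and $\cN$ are built naturally from the background, so
$\mathcal G$ acts on $E$ and preserves $\hat\cL$. Hence $\mathbb F\hat\cL$
intertwines the prolonged action with the canonical lift to $J^1(E)^\star$. That
lift preserves the canonical $m$-form, so it preserves $\Theta_\cH$ on the
invariant submanifold $P_{\hat\cL}$. Cartan's formula gives
$dJ(\xi)=\xi\hook\Omega_\cH$, and therefore $Z^*J(\xi)$ is closed.

By \eqref{omega}, $Z^*J(\xi)$ is given by \eqref{current} with $\hat L$ in place
of $L$ and with the sum taken over all fields. Along $Z$ we have $w=0$. The
generator has no $w$-component there, since the action on $E$ is linear.
Moreover, $\cN$ vanishes whenever $w$ and its derivatives do. So $\hat L=L$ and
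$\hat L_v=L_v$ along $Z$, which proves \eqref{current}.
\end{proof}

\section{Bridges' Equations and the Modulation of Waves}
\label{sec6}

\subsection{Bridges' equations}
Let $X=\R^m$. A {\bf Bridges system} on a manifold $\mathcal M$ is an equation
\begin{equation}
\label{bridges}
\sum_\mu\partial_\mu Z\hook\omega^{(\mu)}=dH_0(Z),\qquad Z:\R^m\to\mathcal M,
\end{equation}
where the $\omega^{(\mu)}$ are closed $2$-forms and $H_0$ is a function. When $H$ is
independent of $x$, equations \eqref{hdw} are of this type, with $H_0=H$ and
\begin{equation}
\label{canon}
\omega^{(\mu)}=dy^A\wedge dp_A^\mu,\qquad
\Omega_\cH=\sum_\mu\omega^{(\mu)}\wedge d^nx_\mu+dH\wedge d^mx .
\end{equation}
This is the correspondence of Marsden and Shkoller; see Bridges et al [2010] for a
later treatment. We can now drop regularity from it and also reverse it.

\begin{cor}
Let $m\ge2$.
\begin{itemize}
\item[{\bf (i)}] The extremals of any Lagrangian $L(y,v)$ in $N$ real fields
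correspond bijectively to the solutions of a Bridges system on
$\R^{(N+\kappa(m,N))(m+1)}$ with the canonical forms \eqref{canon}.
\item[{\bf (ii)}] The solutions of any Bridges system with exact $2$-forms
correspond bijectively to the Hamiltonian sections of a hyperregular Lagrangian.
\end{itemize}
\end{cor}

\begin{proof}
For (i), apply Theorem \ref{main} with choices independent of $x$, and then Lemmas
\ref{bij} and \ref{classical}. For (ii), write $\omega^{(\mu)}=-d\alpha^{(\mu)}$.
Then \eqref{bridges} is the Euler--Lagrange equation of
$\sum_\mu\alpha^{(\mu)}(\partial_\mu Z)-H_0(Z)$, and Theorem \ref{general} applies.
\end{proof}

\subsection{Modulation of waves}
For a single-phase wavetrain in one space dimension, the averaged Lagrangian of
Whitham [1974], with the amplitude eliminated, is a function
$L(\theta_t,\theta_x)$ of the derivatives of the phase. Its Euler--Lagrange
equation expresses conservation of wave action. The equation is hyperbolic or
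elliptic according as the Hessian determinant of $L$ is negative or positive. The
Legendre transformation thus degenerates exactly where the type changes, which is
where modulational instability sets in.

Here $m=2$ and $N=1$, so one auxiliary field suffices, and it can be introduced
very simply:
\[
\hat L=L(\theta_t,\theta_x)+\tfrac12w^2+w_t\theta_x-w_x\theta_t .
\]
The momenta of $w$ are $(q^t,q^x)=(\theta_x,-\theta_t)$, that is, the wavenumber
and the frequency. Those of $\theta$ are
$(p^t,p^x)=(L_{\theta_t}-w_x,\,L_{\theta_x}+w_t)$. These relations can be inverted
whatever $L$ may be, and
\[
H=p^xq^t-p^tq^x-L(-q^x,q^t)-\tfrac12w^2 .
\]
The first set of equations in \eqref{hdw} reproduces the definitions of the
momenta. The second is
\[
\partial_tp^t+\partial_xp^x=0,\qquad\partial_tq^t+\partial_xq^x=w .
\]
The last equation forces $w=0$, and the pair then states the conservation of wave
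action and the conservation of waves. This canonical system remains smooth and
unconstrained across the change of type.

\end{document}
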